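\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{float}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\data}{\ensuremath{(\mathbf{y},\mathbf{w})}}
\newcommand{\mean}{\mathsf{mean}}
\newcommand{\meanerr}{\mathsf{mean\_err}}
\newcommand{\dn}{\mathsf{dn}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\proofstart}{\noindent\textit{Proof:} }
\newcommand{\proofend}{\hfill$\Box$\medskip}
\newcommand{\Aline}[3]{\makebox[0.35in][r]{#2}\hspace*{0.15in}\hspace*{#1em}\textsf{#3}\\}

\floatstyle{plain}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\begin{document}

\begin{center}
\textbf{\Large Strict $\mathbf{L_\infty}$ Isotonic Regression in Near-Linear Time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\subsubsection*{Abstract}
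Weighted data on a directed acyclic graph usually has many $L_\infty$ isotonic regressions.
The best of them is the strict regression, which minimizes the largest error, then the second largest, and so on, and which is the limit of the $L_p$ regressions as $p \to \infty$.
For a dag of $n$ vertices and $m$ edges the fastest previous algorithms take $O(\min\{nm,n^\omega\}+n^2\log n)$ time or $O(nm)$ expected time.
We determine it exactly and deterministically in $O(m\log n+n\log^2 n)$ time and linear space, and in $O(m \log n)$ time if the data is unweighted or consists of polynomially bounded integers.
For points in $d$-dimensional space, $d\geq 3$, the time is $O(n\log^{d-1}n\log\log n)$ and the space is $O(n)$.
The algorithms rest on a threshold rule: one sort and one greedy pass find all vertices whose regression value exceeds a given number.
In contrast, the simpler-looking Basic and Prefix $L_\infty$ regressions require essentially quadratic time under the $k$-Cycle Hypothesis.
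We also show that strict regression is P-complete.

\medskip

\noindent
\textbf{Keywords}: strict $L_\infty$ isotonic regression, lexicographic minimax, P\'olya limit, shape-constrained regression, partitioning, dag, multidimensional domination

\section{Introduction} \label{sec:intro}

This paper gives a near-linear time algorithm for the strict $L_\infty$ isotonic regression of weighted data on an arbitrary directed acyclic graph (dag).
To see why one wants this particular regression, take the unweighted values 9, 1, 7, 5 on a linear order.
The first two values force an error of 4, and every sequence $5,5,c,c'$ with $5\leq c\leq c'\leq 9$ attains it.
The standard fast algorithms return $5,5,5,5$, or $5,5,9,9$, or their average $5,5,7,7$.
Each fits the last two values worse than necessary, because of a violation in which those values play no part.
The strict regression is $5,5,6,6$.
On a large dag the effect is more serious, since a single badly violating pair can leave the $L_\infty$ criterion with almost nothing to say about the other vertices.

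Formally, let $G=(V,E)$ be a dag with $n$ vertices and $m$ edges.
Components can be treated separately, so we assume $m\geq n-1$.
Write $u\preceq v$ if $G$ has a path, possibly empty, from $u$ to $v$, and $u \prec v$ if in addition $u \neq v$.
A function $g:V\to\mathbb{R}$ is \textit{isotonic} if $u\preceq v$ implies $g(u)\leq g(v)$.
The \textit{weighted data} \data\ consists of a real value $y(v)$ and a weight $w(v)>0$ at each vertex; it is \textit{unweighted} if all weights are equal.
The \textit{error} of $g$ at $v$ is $w(v)\,|y(v)-g(v)|$, and the \textit{error list} of $g$ is its $n$ errors in nonincreasing order.
An \textit{$L_\infty$ isotonic regression} is an isotonic function minimizing the first entry of this list.
The \textit{strict $L_\infty$ isotonic regression} is the isotonic function whose entire list is lexicographically least.

Stout~\cite{QStrict} introduced the strict regression.
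He showed that it exists, is unique, and is the limit as $p\to\infty$ of the isotonic functions minimizing $\sum_v (w(v)|y(v)-g(v)|)^p$.
He also showed that it is a monotonic function of the data values, which the outputs of the fastest $L_\infty$ algorithms are not.
It is thus the canonical $L_\infty$ regression, but it has been far more expensive than the others.
One can find \textit{some} $L_\infty$ regression in $\Theta(n)$ time on linear, tree and grid orders~\cite{QSpecial}, and on any dag in $O(m\log n)$ time~\cite{QLinfty} or $O(m)$ expected time~\cite{KRS}.
For the strict regression the bounds on general dags have been $O(\min\{nm,n^\omega\}+n^2\log n)$~\cite{QStrict,QBest}, where $\omega$ is the exponent of matrix multiplication, and $O(nm)$ expected~\cite{KRS}.
Both are at least quadratic on the sparsest graphs.

Here the gap is reduced to logarithmic factors.
Theorem~\ref{thm:dag} gives a deterministic exact algorithm for every dag, taking $O(m\log n+n\log^2 n)$ time.
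Theorem~\ref{thm:points} treats points in $d$-dimensional space.
For $d \geq 3$ its time is within a $\log\log n$ factor of that in~\cite{QSpecial} for an unspecified $L_\infty$ regression, and it too uses only linear space.
Theorem~\ref{thm:lower} shows that, under a standard hypothesis, no comparable algorithm exists for the Basic and Prefix regressions, even though each of their values is given by a short formula.
It also shows that strict regression is P-complete.

\section{Preliminaries} \label{sec:prelim}

Previous algorithms for strict regression on general dags work through the errors from largest to smallest.
The algorithms in~\cite{QStrict,QBest} find all violating pairs from the transitive closure and process them in order of the error they force.
Kyng, Rao and Sachdeva~\cite{KRS} reduce the problem to Lipschitz learning on directed graphs~\cite{KRSS}, which is solved by up to $n$ successive $L_\infty$ problems.
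Faster algorithms have relied on special structure.
Linear orders can be done in $\Theta(n\log n)$ time~\cite{QStrict}, and multidimensional orders have been handled through an explicit rendezvous graph with $\Theta(n\log^d n)$ edges~\cite{QRendez}.

We divide the problem by regression value rather than by error.
Such partitioning is well known for $L_p$ with $p<\infty$, where the vertices whose regression values exceed a threshold are found by a minimum cut~\cite{AhujaOrlin,HochQuey,QPartition}.
The main point of this paper is that for the strict regression the cut can be found greedily, in linear time after a sort (Sec.~\ref{sec:rule}), and that $O(\log n)$ rounds of suitably chosen thresholds determine the regression exactly (Sec.~\ref{sec:splitter}).
A related phenomenon is known in image segmentation, where cut and labeling problems with lexicographic or max-norm objectives have greedy solutions~\cite{Couprie,Malmberg}.

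Throughout, $f$ denotes the strict regression of \data.
Times count comparisons and arithmetic operations on the data at unit cost, along with ordinary operations on indices of $O(\log n)$ bits.

\subsection{Regression Values} \label{sec:values}

For any $u,v\in V$, possibly equal or incomparable, let
$$
\mean(u,v)=\frac{w(u)y(u)+w(v)y(v)}{w(u)+w(v)}.
$$
Each vertex $v$ has a \textit{downward line} $\dn_v(s)=w(v)(y(v)-s)$ and an \textit{upward line} $\up_v(s)=w(v)(s-y(v))$.
Since $\dn_u(s)-\up_v(s)=(w(u)+w(v))(\mean(u,v)-s)$,
\begin{equation} \label{eq:sign}
\mean(u,v)-s \mbox{~~has the same sign as~~} \dn_u(s)-\up_v(s).
\end{equation}

The optimality of $f$ will only be used through the following fact.
\medskip

\noindent\textbf{Observation 1:}
Suppose $g$ is isotonic and agrees with $f$ outside a nonempty set $X$.
Then the largest error of $g$ on $X$ is at least the largest error of $f$ on $X$.
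\medskip

\noindent
Otherwise, let $\theta$ be the largest error of $f$ on $X$.
The two error lists have the same entries greater than $\theta$, and that of $g$ has fewer entries equal to $\theta$, so it is lexicographically smaller.
\medskip

\noindent\textbf{Observation 2:}
Let $c$ be a value of $f$ and $Q=\{v: f(v)=c\}$.
Then $c$ is the unique minimizer of $s\mapsto\max_{v\in Q}w(v)|y(v)-s|$, and $c=\mean(u,v)$ for some $u,v\in Q$.
\medskip

\noindent
Let $\theta$ be the largest error of $f$ on $Q$.
If $\theta=0$ then $c=y(u)=\mean(u,u)$ for every $u\in Q$.
Suppose $\theta>0$.
Raising or lowering $f$ on all of $Q$ by a sufficiently small amount keeps it isotonic, so by Observation~1 neither change reduces the largest error on $Q$.
Hence $\theta$ is attained both at some $u \in Q$ with $y(u)>c$ and at some $v \in Q$ with $y(v)<c$.
Any $s\neq c$ has error greater than $\theta$ at one of them, and $c=\mean(u,v)$ by~(\ref{eq:sign}).

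\subsection{The Threshold Rule} \label{sec:rule}

For $a<b$, the \textit{part} with \textit{interval} $(a,b)$ is $P=\{v: a<f(v)<b\}$.
Because $f$ is isotonic, any path between two vertices of $P$ stays in $P$.
Suppose we know the set $P$, though not the values of $f$ on it, and are given a threshold $t\in(a,b)$.

Call $v\in P$ \textit{high} if $y(v)>t$ and \textit{low} if $y(v)\leq t$.
Its \textit{priority} is $\pi(v)=w(v)|y(v)-t|$, the error it would have if its regression value were $t$.
The \textit{$t$-order} lists $P$ by nonincreasing priority.
Among vertices of equal priority the low ones come first, and remaining ties are broken arbitrarily.

\begin{lemma}[Threshold rule] \label{lem:rule}
Let $v\in P$, and let ``earlier'' refer to the $t$-order on $P$.
\begin{enumerate}
\item[i)] If some earlier $u$ has $u\prec v$ and $f(u)>t$, then $f(v)>t$.
\item[ii)] If some earlier $u$ has $v\prec u$ and $f(u)\leq t$, then $f(v)\leq t$.
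\item[iii)] If neither condition holds, then $f(v)>t$ iff $v$ is high.
\end{enumerate}
\end{lemma}

\proofstart
Statements i) and ii) follow from $f$ being isotonic.
Assume that neither condition holds.

Suppose $v$ is high but $f(v)\leq t$, and let $X=\{x: v\preceq x,\ f(x)\leq t\}$.
Then $v\in X$, and $X\subseteq P$ because $a<f(v)\leq f(x)\leq t<b$ for $x \in X$.
Since the condition in ii) fails, no member of $X$ is earlier than $v$.
Thus $\pi(x)\leq\pi(v)$ for the high members of $X$ and, by the tie-breaking rule, $\pi(x)<\pi(v)$ for the low ones.
For $\delta>0$ define
$$
g(x)=\left\{\begin{array}{ll}\max\{f(x),\,t+\delta\} & \mbox{if } v\preceq x\\ f(x) & \mbox{otherwise.}\end{array}\right.
$$
This function is isotonic.
If $\delta$ is small enough then $g$ differs from $f$ exactly on $X$, where it equals $t+\delta$.
Its error is then $\pi(x)-\delta w(x)$ at a high $x\in X$ and $\pi(x)+\delta w(x)$ at a low one, and for small $\delta$ all of these are less than $\pi(v)$.
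But $f(v)\leq t<y(v)$, so the error of $f$ at $v$ is at least $\pi(v)$.
This contradicts Observation~1.

Now suppose $v$ is low but $f(v)>t$, and let $X=\{x: x\preceq v,\ f(x)>t\}$.
Again $v\in X\subseteq P$.
Since the condition in i) fails, no member of $X$ is earlier than $v$, so $\pi(x)\leq\pi(v)$ on $X$.
Let $g(x)=\min\{f(x),t\}$ if $x\preceq v$, and $g(x)=f(x)$ otherwise.
Then $g$ is isotonic and differs from $f$ exactly on $X$, where its errors are $\pi(x)\leq\pi(v)$.
But $y(v)\leq t<f(v)$, so the error of $f$ at $v$ exceeds $\pi(v)$.
This too contradicts Observation~1.
\proofend

The rule decides which side of $t$ each regression value lies on, using only the sides of earlier vertices.
It never needs the values themselves.
For example, with the data 9, 1, 7, 5 and $t=5.5$ the priorities are 3.5, 4.5, 1.5, 0.5.
The second vertex comes first.
It is low, so it stays below $t$ and takes the first vertex with it.
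The third vertex is high and unconstrained, so it stays above $t$ and takes the fourth with it.

Reversing the order and negating $y$ turns $f$ into $-f$.
Hence any procedure for finding $\{v\in P:f(v)>t\}$ also finds $\{v\in P:f(v)<t\}$, when applied to the reversed problem with threshold $-t$.

\subsection{Choosing Thresholds} \label{sec:splitter}

A \textit{candidate} of the part $P$ with interval $(a,b)$ is an ordered pair $(u,v)\in P\times P$ with $a<\mean(u,v)<b$.
By Observation~2, every value of $f$ on $P$ is the mean of a candidate.
In particular, a nonempty part has at least one candidate.
There may be $|P|^2$ of them, so they cannot be listed, but it suffices to find an approximate median of their means.

This is a form of slope selection, and as in algorithms for that problem~\cite{CSSS} we view the candidates as inversions in a merge sort.
We also use the linear-time algorithm for planar ham-sandwich cuts~\cite{Megiddo,LMS}.
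Given two nonempty multisets of points, with $r$ points in total and separated by a line, it deterministically finds in $O(r)$ time a line such that each of its closed half-planes contains at least half of each multiset.
(Repeated or collinear points are handled by symbolic perturbation, since a limit of such lines is again one.)

\begin{lemma} \label{lem:splitter}
Given a part $P$ of $k\geq 1$ vertices and its interval $(a,b)$, in $O(k\log (2k))$ time and $O(k)$ space one can find $t\in(a,b)$ such that at least $1/16$ of the candidates have mean $\geq t$ and at least $1/16$ have mean $\leq t$.
\end{lemma}

\proofstart
A \textit{block} is a nonempty product $A\times B$ consisting of candidates, and its \textit{size} is $|A|+|B|$.
We cover half of the candidates by disjoint blocks of small total size, split each block, and combine the results.

By~(\ref{eq:sign}), $(u,v)$ is a candidate iff $\up_v(a)<\dn_u(a)$ and $\up_v(b)>\dn_u(b)$.
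List the $2k$ lines by increasing value at $a$, with downward lines first in ties.
The first inequality then says that $\up_v$ precedes $\dn_u$ in the list.
Now merge sort this list by value at $b$.
For each candidate $(u,v)$ there is exactly one merge having $\up_v$ in its left half and $\dn_u$ in its right half.

Consider a merge of $r$ lines, and let $R$ be the upward lines of its left half in decreasing order of value at $b$.
A downward line $\dn_u$ of the right half forms candidates with precisely the first $c(u)$ members of $R$, for some $c(u)\geq 0$.
One scan finds all the $c(u)$.
For $i\geq 0$ let $A_i=\{u: 2^i\leq c(u)<2^{i+1}\}$, and if $A_i\neq\emptyset$ let $B_i$ be the vertices of the first $2^i$ members of $R$.
The blocks $A_i\times B_i$ are disjoint and contain at least half of the candidates belonging to this merge.
There are $O(\log r)$ of them and their total size is $O(r)$.
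Over all merges there are $O(k)$ disjoint blocks, of total size $O(k\log (2k))$, containing at least half of all candidates.

When a block $A\times B$ is generated, find a ham-sandwich cut of the multisets
$$
\{(w(u),\,w(u)y(u)) : u\in A\} \mbox{~~~and~~~} \{(-w(v),\,-w(v)y(v)) : v\in B\}.
$$
They lie strictly on opposite sides of the vertical axis, so the cut is not vertical.
Let $s$ be its slope and $h$ its intercept.
The point of $u \in A$ is at height $\dn_u(s)-h$ above the cut, and the point of $v \in B$ is at height $\up_v(s)-h$.
So at least half of $A$ has $\dn_u(s)\geq h$ and at least half of $B$ has $\up_v(s)\leq h$.
By~(\ref{eq:sign}), at least a quarter of the pairs in the block have mean $\geq s$.
Symmetrically, at least a quarter have mean $\leq s$.
Only $s$ and the weight $|A||B|$ are stored.

Let $t$ be a weighted median of the stored slopes.
The blocks with $s\geq t$ have at least half of the total weight, so at least $\frac12\cdot\frac12\cdot\frac14$ of the candidates have mean $\geq t$.
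The same holds for mean $\leq t$.
Since candidates exist on both sides, $t\in(a,b)$.
\proofend

\section{Arbitrary Dags} \label{sec:dags}

\begin{theorem} \label{thm:dag}
Given weighted data \data\ on a dag of $n$ vertices and $m$ edges, the strict $L_\infty$ isotonic regression can be determined exactly, by a deterministic algorithm using $O(m)$ space, in
\begin{enumerate}
\item[a)] $O(m\log n+n\log^2 n)$ time for arbitrary real values and positive weights,
\item[b)] $O(m\log n)$ time if the data is unweighted, and
\item[c)] $O(m\log n)$ time if the values and weights are integers of magnitude $n^{O(1)}$.
\end{enumerate}
\end{theorem}

\noindent
Sec.~\ref{sec:test} implements the threshold rule on a dag.
Part a) is proven in Sec.~\ref{sec:general}, and b) and c) in Sec.~\ref{sec:restricted}.

\subsection{Applying the Threshold Rule} \label{sec:test}

\begin{algorithm}
\noindent
\Aline{0}{1}{put $P$ in $t$-order; all vertices are unmarked}
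\Aline{0}{2}{for each $v\in P$, in this order}
\Aline{1.5}{3}{if $v$ is unmarked then}
\Aline{3}{4}{if $y(v)>t$ then}
\Aline{4.5}{5}{search forward from $v$ through unmarked vertices of $P$, marking them \textit{above}}
\Aline{3}{6}{else}
\Aline{4.5}{7}{search backward from $v$ through unmarked vertices of $P$, marking them \textit{not above}}
\Aline{0}{8}{return the vertices marked \textit{above}}

\hrulefill
\caption{Determining $\{v\in P: f(v)>t\}$} \label{alg:test}
\end{algorithm}

Algorithm~\ref{alg:test} carries out the rule; each search includes $v$ itself.
Before each iteration of its loop the following hold:
\begin{itemize}
\item every mark is correct, i.e., a marked vertex is marked \textit{above} iff its regression value exceeds $t$;
\item all successors in $P$ of a vertex marked \textit{above} are marked \textit{above}, and all predecessors in $P$ of a vertex marked \textit{not above} are marked \textit{not above};
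\item all vertices earlier than the current one are marked.
\end{itemize}
These are trivially true at the start.
Suppose the loop reaches an unmarked $v$.
If the condition in i) or ii) of Lemma~\ref{lem:rule} held then $v$ would already be marked, so iii) applies.
If $v$ is high then $f>t$ at $v$ and at all of its successors, so none of them is marked \textit{not above}.
A path from $v$ to an unmarked vertex of $P$ stays in $P$, and by the second property it contains no vertex marked \textit{above}.
Hence line~5 reaches every unmarked successor of $v$ in $P$, and marks it correctly.
The case of a low $v$ is symmetric.
Thus the three properties are maintained, and the output is correct.

Each vertex is marked once, and its edges are scanned only at that moment.
Let $m_P$ be the sum of the degrees in $G$ of the vertices of $P$.
Apart from line~1, the time is $O(|P|+m_P)$.

\subsection{Arbitrary Weights} \label{sec:general}

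\begin{algorithm}
\noindent
\Aline{0}{1}{solve$(V,\ \min_v y(v)-1,\ \max_v y(v)+1)$}
\Aline{0}{}{}
\Aline{0}{2}{procedure solve$(P,a,b)$ \quad \{$P$ is the part with interval $(a,b)$\}}
\Aline{1.5}{3}{if $P=\emptyset$ then return}
\Aline{1.5}{4}{choose $t \in (a,b)$ \quad \{Lemma~\ref{lem:splitter}\}}
\Aline{1.5}{5}{$P_>=\{v\in P:f(v)>t\}$ \quad \{Algorithm~\ref{alg:test}\}}
\Aline{1.5}{6}{$P_<=\{v\in P:f(v)<t\}$ \quad \{Algorithm~\ref{alg:test} on the reversed problem\}}
\Aline{1.5}{7}{give regression value $t$ to the remaining vertices of $P$}
\Aline{1.5}{8}{solve$(P_<,a,t)$; \ solve$(P_>,t,b)$}

\hrulefill
\caption{Strict $L_\infty$ isotonic regression} \label{alg:main}
\end{algorithm}

The complete method is Algorithm~\ref{alg:main}.
By Observation~2 the values of $f$ lie between the smallest and largest data values, so $V$ is the part with the initial interval.
If $P$ is the part with interval $(a,b)$, then $P_<$ and $P_>$ are the parts with intervals $(a,t)$ and $(t,b)$.
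Therefore every call is made on a part, and every value assigned in line~7 is exactly correct.

A candidate of $P_<$ is a candidate of $P$ with mean less than $t$, so $P_<$ has at most $15/16$ as many candidates as $P$.
The same is true of $P_>$.
Initially there are $n^2$ candidates, and a part with none is empty.
Hence the recursion has depth $O(\log n)$, and when it ends every vertex has received its value.

A call on a part of $k$ vertices takes $O(m_P+k\log(2k))$ time for lines 4--7.
The parts at one depth are disjoint, so together they take $O(m+n\log n)$ time.
Labeling each vertex with its current part lets the searches test membership in constant time.
The parts waiting to be processed are disjoint, so the space is $O(m)$.
Summing over the depths proves Theorem~\ref{thm:dag}~a).

\subsection{Unweighted and Integer Data} \label{sec:restricted}

The $n\log^2 n$ term comes from choosing thresholds and sorting priorities.
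For b) and c) we do both in $O(n)$ time per depth.

For unweighted data, sort $V$ by $y$ once, and keep every part sorted by splitting it stably.
The $t$-order is obtained by merging the low vertices, in increasing order of $y$, with the high vertices, in decreasing order.
Here $\mean(u,v)=(y(u)+y(v))/2$, so the $v$ for which $(u,v)$ is a candidate form a contiguous range of the sorted part.
Both ends of the range move monotonically with $y(u)$, so all ranges are found in linear time.
For each nonempty range take $\mean(u,v)$ at a median $v$, weighted by the length of the range, and let $t$ be a weighted median of these numbers.
This takes linear time.
At least a quarter of the candidates have mean $\geq t$ and at least a quarter have mean $\leq t$, so the depth is again $O(\log n)$.
This proves Theorem~\ref{thm:dag}~b).

Now let the values and weights be integers of magnitude at most $U=n^{O(1)}$.
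Start with the interval $(-M,M)$, where $M$ is the least power of 2 exceeding $U$, and always let $t$ be the midpoint.
Stop at the first depth $L$ at which the intervals have length at most $1/(4U^2)$, so that $L=O(\log n)$.
All thresholds used are multiples of $2^{-L}$, so the priorities multiplied by $2^L$ are integers of $O(\log n)$ bits.
Process the recursion one depth at a time.
A single radix sort, on part number, priority, and whether the vertex is low or high, then puts all parts at that depth into their $t$-orders in $O(n)$ time.

By Observation~2 the values of $f$ are fractions with denominators at most $2U$, so distinct values differ by at least $1/(4U^2)$.
Hence each nonempty part $Q$ remaining at depth $L$ consists of all vertices having one particular regression value.
By Observation~2 again, that value is the abscissa of the lowest point on the upper envelope of the upward and downward lines of $Q$.
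These points are found for all parts in $O(n\log n)$ total time.
This proves Theorem~\ref{thm:dag}~c).

\section{$d$-Dimensional Points in Arbitrary Position} \label{sec:points}

For points in $d$-dimensional space the order is domination: $u\preceq v$ iff $u_i\leq v_i$ for all $i$.
A $d$-dimensional grid has at most $dn$ edges, so for fixed $d$ Theorem~\ref{thm:dag} gives $O(n\log^2 n)$ time, or $O(n\log n)$ in cases b) and c).
Points in arbitrary position could first be embedded in a dag with $O(n\log^{d-1}n)$ edges~\cite{QRendez}.
However, Lemmas~\ref{lem:rule} and~\ref{lem:splitter} make no reference to edges, and it is faster to use none.

\begin{theorem} \label{thm:points}
Given weighted data \data\ on $n$ distinct points in $d$-dimensional space, ordered by domination, the strict $L_\infty$ isotonic regression can be determined exactly, by a deterministic algorithm using $O(n)$ space, in
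\begin{enumerate}
\item[a)] $O(n\log^2 n)$ time if $d=2$, and
\item[b)] $O(n\log^{d-1}n\log\log n)$ time if $d\geq 3$,
\end{enumerate}
where the implied constants depend on $d$.
\end{theorem}

First replace each coordinate by its rank, breaking ties by the lexical order of the points.
This does not change the domination order, and afterwards no two points share a coordinate.
Let $T_2=1$ and $T_d=\log^{d-3}n\log\log n$ for $d\geq 3$.

We need a standard subroutine~\cite{KLP,Bentley,GBT}.
Given $k\leq n$ red and blue points, with lists sorted by each coordinate, it finds the blue points that dominate some red point, in $O(kT_d)$ time and $O(k)$ space.
For $d=2$, sweep in the first coordinate and keep the least second coordinate of a red point.
For $d=3$, sweep in the third coordinate and keep the staircase of minimal red points of the projection in a van Emde Boas tree, keyed by rank among the $k$ points.
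For $d>3$, split at the median of the last coordinate and recurse on both halves.
Then solve the $(d-1)$-dimensional problem for the red points of the lower half and the blue points of the upper half.
The sorted lists are passed down by stable splitting.

We run Algorithm~\ref{alg:main}, replacing Algorithm~\ref{alg:test} by a recursion on contiguous segments $S$ of the $t$-order, starting with $S=P$.
Each vertex has two flags, initially clear, for the conditions in i) and ii) of Lemma~\ref{lem:rule}.
On entry to $S$, the flags of its vertices account for all $u$ that come before $S$.
If $S$ is a single vertex then its flags are final, and Lemma~\ref{lem:rule} determines its side of $t$.
Otherwise split $S$ into a first half $S_1$ and a second half $S_2$, and do the following.
\begin{enumerate}
\item Recurse on $S_1$.
\item Set the first flag of each $v\in S_2$ that dominates some $u\in S_1$ with $f(u)>t$.
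Set the second flag of each $v\in S_2$ that is dominated by some $u\in S_1$ with $f(u)\leq t$.
\item Recurse on $S_2$.
\end{enumerate}
Step~2 establishes the entry condition for $S_2$.
It consists of two calls of the subroutine, one with the coordinates reversed.

A part of $k$ points is sorted by each coordinate once, and the lists for the segments are obtained by stable splitting.
The segments on the recursion stack have geometrically decreasing sizes, so the space is $O(k)$.
The time is $O(kT_d\log n)$, which also covers sorting and Lemma~\ref{lem:splitter}.
Summing over the $O(\log n)$ depths of Algorithm~\ref{alg:main} gives $O(nT_d\log^2 n)$.

This proves Theorem~\ref{thm:points}.

\section{Lower Bounds} \label{sec:lower}

Two other $L_\infty$ regressions are commonly used because their values depend on the data near a vertex, and not just on the optimal error~\cite{QLinfty,QSpecial}.
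For $u\preceq v$ with $y(u)\geq y(v)$ let $\meanerr(u,v)=w(v)(\mean(u,v)-y(v))$, the error that this pair forces.
The \textit{Basic} regression at $x$ is $\mean(u,v)$ for a pair maximizing $\meanerr(u,v)$ subject to $u\preceq x\preceq v$ and $y(u)\geq y(v)$.
The \textit{Prefix} regression at $x$ is
$$
\min_{v \succeq x}\ \max\{\mean(u,v): u\preceq v,\ y(u)\geq y(v)\}.
$$
These look much simpler than the strict regression, but on sparse dags they appear to be much harder.
The \textit{$k$-Cycle Hypothesis}~\cite{Ancona} states that for every $\epsilon>0$ there is a constant $k$ such that no word-RAM algorithm detects a $k$-cycle in a directed graph of $m$ edges in $O(m^{2-\epsilon})$ time.

\begin{theorem} \label{thm:lower}
~
\begin{enumerate}
\item[a)] Under the $k$-Cycle Hypothesis, for no $\epsilon>0$ can the Basic or the Prefix regression of a dag be determined in $O(m^{2-\epsilon})$ time, even when the values and weights are integers of magnitude $O(n^2)$.
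\item[b)] Deciding whether the strict regression is positive at a given vertex is P-complete under logspace reductions, even for unweighted integer data on a dag with no path of two edges.
\end{enumerate}
\end{theorem}

\subsection{Basic and Prefix Regression}

Fix $k$, and let $H$ be a directed graph with $m$ edges and no isolated vertices.
The passage from cycles to reachability between prescribed pairs is standard; see~\cite{DJVW} for related hardness results.
Color-coding~\cite{AYZ} produces, in $O(m\log m)$ time, $O(\log m)$ colorings of the vertices with $1,\ldots,k$, such that each $k$-cycle is colored $1,\ldots,k$ in order by at least one of them.
For each coloring keep only the edges from color $i$ to color $i+1$, and from color $k$ to color 1.
Let there be $N$ vertices of color 1, and split the $j$th into a source $s_j$ with its outgoing edges and a sink $v_j$ with its incoming edges.
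Add one more vertex with an edge to every other, so that the resulting dag is connected.
Then $H$ has a $k$-cycle iff, for some coloring, $s_j\prec v_j$ for some $j$.

Give this dag the data
$$
y(s_i)=-i,\quad w(s_i)=2i,\qquad\quad y(v_j)=1-2j-2j^2,\quad w(v_j)=1,
$$
with value $-2N-1$ and weight 1 at all other vertices.
Since $v_j$ has no successors, both regressions have value $\max\{\mean(u,v_j):u\preceq v_j\}$ there.
If $u\preceq v_j$ is not one of the $s_i$, then $y(u)$ and $y(v_j)$ are both less than $-2j$, and so is their mean.
For $u=s_i$,
$$
\dn_{s_i}(-2j)-\up_{v_j}(-2j)=2i(2j-i)-(2j^2-1)=1-2(i-j)^2,
$$
so by~(\ref{eq:sign}) $\mean(s_i,v_j)>-2j$ iff $i=j$.
Therefore the regression value at $v_j$ exceeds $-2j$ iff $s_j\prec v_j$.
An $O(m^{2-\epsilon})$ algorithm for either regression, $0<\epsilon<1$, would thus detect $k$-cycles in $O(m^{2-\epsilon}\log m)$ time for every fixed $k$.
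This proves Theorem~\ref{thm:lower}~a).

\subsection{P-Completeness}

Algorithm~\ref{alg:test} shows that the problem in b) is in P.
For hardness we reduce from the monotone circuit value problem~\cite{Goldschlager}, as is done for the lexicographically first maximal independent set~\cite{Cook}.

Let the circuit have $N$ nodes (inputs, AND gates and OR gates), given in topological order.
For each node $g$ create vertices $g^+$ and $g^-$ and an edge from $g^+$ to $g^-$.
If $g$ is an AND gate, add an edge from $g^+$ to $h^-$ for each of its inputs $h$.
If $g$ is an OR gate, add an edge from $h^+$ to $g^-$ for each of its inputs $h$.
All edges go from $+$ vertices to $-$ vertices, so there is no path of two edges.
List the vertices node by node, putting $g^+$ before $g^-$ for AND gates and true inputs, and $g^-$ before $g^+$ for OR gates and false inputs.
Give them unweighted values of magnitude $2N,2N-1,\ldots,1$ in this order, positive at the $+$ vertices and negative at the $-$ vertices.
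The list is then the $t$-order for $t=0$.

Call $g^+$ \textit{kept} if $f(g^+)>0$, and $g^-$ \textit{kept} if $f(g^-)\leq 0$.
Apply Lemma~\ref{lem:rule} with $P=V$.
A $+$ vertex has no predecessors and a $-$ vertex has no successors, so the lemma says that a vertex is kept iff none of its earlier neighbors is kept.
The second vertex of a node has the first as its only earlier neighbor, so exactly one of the two is kept.
The first vertex of an input has no earlier neighbor and is kept.
For an AND gate, $g^+$ is kept iff $h^-$ is kept for none of its inputs $h$.
For an OR gate, $g^-$ is kept iff $h^+$ is kept for none of its inputs $h$.
By induction, $g^+$ is kept iff $g$ evaluates to true.
So the circuit is true iff $f$ is positive at the $+$ vertex of its output.
The construction needs only logarithmic space, which proves Theorem~\ref{thm:lower}~b).

\section{Final Remarks} \label{sec:final}

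Users of $L_\infty$ isotonic regression on general dags have had to choose between regressions that are fast but largely arbitrary and a canonical one that took at least quadratic time.
The strict regression can now be found in time within logarithmic factors of the input size.
When $m\geq n\log n$, or the data is unweighted or consists of small integers, the time matches the $O(m\log n)$ bound of~\cite{QLinfty} for finding any weighted $L_\infty$ regression.

The only intricate step is the ham-sandwich cut in Lemma~\ref{lem:splitter}, and an implementation can omit it.
The counts $c(u)$ in that proof allow one to draw a uniformly random candidate and use its mean as the threshold.
As in quickselect, the expected number of calls containing any given vertex is then $O(\log n)$, so the bound in Theorem~\ref{thm:dag}~a) holds in expectation.
The resulting algorithm consists of sorting and graph search.

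The proof of the threshold rule does not depend on the errors being piecewise linear.
It applies when each vertex has its own continuous loss, strictly decreasing up to $y(v)$ and strictly increasing after it, with the loss at $t$ as the priority.
Bisection then finds the lexicographically optimal isotonic fit for such losses to within $\delta$ at every vertex in $O((m+n\log n)\log(2+\Delta/\delta))$ time, where $\Delta$ is the range of the data values.

Theorem~\ref{thm:lower} separates the strict regression from the others in both directions.
Basic and Prefix can be computed in polylogarithmic parallel time from the transitive closure, yet seem to need quadratic sequential time.
The strict regression takes near-linear sequential time, yet is not in NC unless P $=$ NC.
We know of no superlinear lower bound for it, and it is open whether $O(m\log n)$ time, or even $O(m)$, is possible for arbitrary real weights.

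\begin{thebibliography}{99}
\small

\bibitem{AhujaOrlin} R.K. Ahuja and J.B. Orlin, ``A fast scaling algorithm for minimizing separable convex functions subject to chain constraints'', \textit{Operations Research} 49 (2001), 784--789.

\bibitem{AYZ} N. Alon, R. Yuster and U. Zwick, ``Color-coding'', \textit{J. ACM} 42 (1995), 844--856.

\bibitem{Ancona} B. Ancona, M. Henzinger, L. Roditty, V. Vassilevska Williams and N. Wein, ``Algorithms and hardness for diameter in dynamic graphs'', \textit{Proc. ICALP} (2019).

\bibitem{Bentley} J.L. Bentley, ``Multidimensional divide-and-conquer'', \textit{Comm. ACM} 23 (1980), 214--229.

\bibitem{CSSS} R. Cole, J.S. Salowe, W.L. Steiger and E. Szemer\'edi, ``An optimal-time algorithm for slope selection'', \textit{SIAM J. Computing} 18 (1989), 792--810.

\bibitem{Cook} S.A. Cook, ``A taxonomy of problems with fast parallel algorithms'', \textit{Information and Control} 64 (1985), 2--22.

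\bibitem{Couprie} C. Couprie, L. Grady, L. Najman and H. Talbot, ``Power watershed: a unifying graph-based optimization framework'', \textit{IEEE Trans. Pattern Analysis and Machine Intelligence} 33 (2011), 1384--1399.

\bibitem{DJVW} M. Dalirrooyfard, C. Jin, V. Vassilevska Williams and N. Wein, ``Approximation algorithms and hardness for $n$-pairs shortest paths and all-nodes shortest cycles'', \textit{Proc. FOCS} (2022), arXiv:2204.03076.

\bibitem{GBT} H.N. Gabow, J.L. Bentley and R.E. Tarjan, ``Scaling and related techniques for geometry problems'', \textit{Proc. STOC} (1984), 135--143.

\bibitem{Goldschlager} L.M. Goldschlager, ``The monotone and planar circuit value problems are log space complete for P'', \textit{SIGACT News} 9(2) (1977), 25--29.

\bibitem{HochQuey} D.S. Hochbaum and M. Queyranne, ``Minimizing a convex cost closure set'', \textit{SIAM J. Discrete Math.} 16 (2003), 192--207.

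\bibitem{KLP} H.T. Kung, F. Luccio and F.P. Preparata, ``On finding the maxima of a set of vectors'', \textit{J. ACM} 22 (1975), 469--476.

\bibitem{KRS} R. Kyng, A. Rao and S. Sachdeva, ``Fast, provable algorithms for isotonic regression in all $\ell_p$-norms'', \textit{Proc. NIPS} (2015), arXiv:1507.00710.

\bibitem{KRSS} R. Kyng, A. Rao, S. Sachdeva and D.A. Spielman, ``Algorithms for Lipschitz learning on graphs'', \textit{Proc. COLT} (2015), arXiv:1505.00290.

\bibitem{LMS} C.-Y. Lo, J. Matou\v{s}ek and W. Steiger, ``Algorithms for ham-sandwich cuts'', \textit{Discrete and Computational Geometry} 11 (1994), 433--452.

\bibitem{Malmberg} F. Malmberg and K.C. Ciesielski, ``Two polynomial time graph labeling algorithms optimizing max-norm-based objective functions'', \textit{J. Mathematical Imaging and Vision} 62 (2020).

\bibitem{Megiddo} N. Megiddo, ``Partitioning with two lines in the plane'', \textit{J. Algorithms} 6 (1985), 430--433.

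\bibitem{QStrict} Q.F. Stout, ``Strict $L_\infty$ isotonic regression'', \textit{J. Optimization Theory and Applications} 152 (2012), 121--135.

\bibitem{QPartition} Q.F. Stout, ``Isotonic regression via partitioning'', \textit{Algorithmica} 66 (2013), 93--112.

\bibitem{QRendez} Q.F. Stout, ``Isotonic regression for multiple independent variables'', \textit{Algorithmica} 71 (2015), 450--470.

\bibitem{QSpecial} Q.F. Stout, ``$L_\infty$ isotonic regression for linear, multidimensional, and tree orders'' (2015), arXiv:1507.02226.

\bibitem{QLinfty} Q.F. Stout, ``Weighted $L_\infty$ isotonic regression'', \textit{J. Computer and System Sciences} 91 (2018), 69--81.

\bibitem{QBest} Q.F. Stout, ``Best $L_p$ isotonic regressions, $p\in\{0,1,\infty\}$'' (2023), arXiv:2306.00269.

\end{thebibliography}

\end{document}
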